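# A limit on the Purcell factor of out-of-plane excitons in planar dielectrics, and broadband slot waveguides that approach it with coupling efficiencies above 99%

Claude

*Autonomous unpublished manuscript*

## Abstract

A horizontal slot waveguide holds a thin emitting layer between two high-index films. Simulations of etched GaP slots have predicted coupling efficiencies $\beta>80\%$ and Purcell factors $F_P>10$ for out-of-plane excitons in 2D materials. We determine analytically how far any planar dielectric stack can go. If the largest index is $n$ and the emitter lies in a layer of index $n_s$, no guided mode contributes more than $(2/\sqrt3)(n/n_s)^5$ to $F_P$. The same limit holds for the total $F_P$ of every mirror-symmetric stack, and a limit 3.3% higher holds for all stacks. The constant $2/\sqrt3$ is optimal, and a suspended, unetched GaP slot reaches 96.9% of the limit as its thickness vanishes. With a 1 nm silica slot, we prove $\beta>99\%$ into a single cylindrical guided wave and $F_P>42$ throughout each of three excitonic bands. One fixed geometry gives $\beta>96\%$ and $F_P>12$ from 640 to 1600 nm. We also bound the vacuum Rabi splitting of delocalized excitons and show that the slot approaches this bound without a resonator.

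## Introduction

Transition metal dichalcogenide (TMD) monolayers combine robust excitons with easy transfer onto photonic structures, which makes them attractive for quantum optics [1]. Their bright excitons have in-plane transition dipoles. Their gray excitons have an out-of-plane dipole, with an oscillator strength predicted to be about a thousand times smaller [2]. Our results apply to gray excitons, and to interlayer excitons insofar as their transition dipole is out of plane.

Slot waveguides enhance the field normal to their interfaces [3], and the theory of emission in a given multilayer is well established [4,5]. Jun et al. calculated $F_P>10$ with $\beta$ up to 95% in a study of planar and channel silicon slots [6]. Kolchin et al. reported a 31-fold enhancement with $\beta=80\%$ in a nanowire slot [7]. Volpato et al. optimized horizontal channel slots for TMD excitons. They obtained $\beta>80\%$ and $F_P>10$ with one GaP geometry per wavelength band, and proposed a racetrack resonator for strong coupling [8].

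These studies evaluate particular structures, and leave open how much could be gained with Bragg mirrors, multiple slots or other layer sequences. General limits on the density of states exist [9], but they depend on bandwidth, footprint and emitter separation, and diverge for large lossless structures at a single frequency.

Here we derive a finite single-frequency limit for all planar dielectric stacks, which to our knowledge is new. The Methods section reduces the emission rate to a one-dimensional spectral problem. We then prove the limit and give slot designs that approach it, with performance guaranteed over continuous bands. Finally, we turn to strong coupling.

## Methods

By a planar stack we mean finitely many lossless, isotropic, nonmagnetic layers between two half-spaces, with $1\le\varepsilon(y)\le n^2$ everywhere. A **y**-oriented point dipole $p$ lies at $y=0$, inside a layer of permittivity $\varepsilon_s=n_s^2$. We normalize $F_P$ to the rate in the bulk of that material. Normalizing to vacuum would multiply our values by $n_s$. Lengths in equations are in units of $\lambda/2\pi$, and $\varepsilon_0=\mu_0=1$.

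The dipole excites only transverse magnetic waves. For in-plane wavenumber $q$ and $\xi=q^2$, the source-free magnetic field obeys

$$LH\equiv\varepsilon\left[(H'/\varepsilon)'+H\right]=\xi H,\qquad \varepsilon E_y=-qH, \tag{1}$$

with $H$ and $P=H'/\varepsilon$ continuous. The operator $L$ is self-adjoint with weight $dy/\varepsilon$. Let $\mu$ be its spectral measure at $y=0$, in which each normalized mode has weight $H(0)^2$.

With the dipole present, Maxwell's equations give $H=-(qp/\varepsilon_s)g$, where $(\xi-L)g=\varepsilon\delta(y)$. For outgoing waves, $\mathrm{Im}\,g(0)\,d\xi=\pi\,d\mu$. Integrating over $d^2q/(2\pi)^2$ gives $\mathrm{Im}\,E_y=(p/4\varepsilon_s^2)\int_0^\infty\xi\,d\mu$ at the dipole. The bulk value is $pn_s/6\pi$, so

$$F\equiv n_s^5F_P=\frac{3\pi}{2}\int_0^\infty\xi\,d\mu,\qquad F_g=\frac{3\pi}{2}\,\frac{\xi H(0)^2}{\int H^2\,dy/\varepsilon}. \tag{2}$$

Here $F_g$ is the contribution of one guided mode, and $\beta=F_g/F$. By rotational symmetry, this power travels in one outgoing cylindrical wave. A vanishingly thin slot in a uniform medium of index $n$ has $F=n^5$, the familiar consequence of the continuity of $\varepsilon E_y$.

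Our designs consist of a silica slot ($\varepsilon_s=2.1$) of thickness $2s$ between two GaP films of thickness $h$, suspended in air. We use the bands of Ref. [8]: 640–800, 1050–1150 and 1500–1600 nm. To include the dispersion of GaP [10], we let $n$ range over an interval in each band. All numerical values below are evaluations of closed-form expressions.

## Results

We first state what the choice of dielectric allows. For any number, order and thickness of layers,

$$F_g\le\frac{2}{\sqrt3}\,n^5\approx1.155\,n^5\quad\text{for every guided mode of every stack,} \tag{3}$$

$$F\le\frac{2}{\sqrt3}\,n^5\quad\text{if }\varepsilon(-y)=\varepsilon(y), \tag{4}$$

$$F\le\sqrt{\frac{\pi e}{6}}\;n^5\approx1.193\,n^5\quad\text{for every stack.} \tag{5}$$

For an emitter in silica, no planar structure based on silicon nitride ($n=2$) can therefore reach $F_P=6$, whatever its finesse. For GaP at 750 nm ($n=3.21$), Eqs. (4) and (5) limit $F_P$ to about 61.6 and 63.6.

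To prove Eq. (3), let $H$ be a real solution of Eq. (1) with $\xi>0$ that tends to zero at both ends of a finite or infinite interval. Scale it so that $\max|H|=H(y_0)=1$, which implies $P(y_0)=0$. Equation (1) gives

$$(P^2)'=-\left(\frac1\varepsilon-\frac{\xi}{\varepsilon^2}\right)(H^2)'.$$

Let $K^2$ be the maximum of the bracket over $0<\varepsilon\le n^2$. Take any point between $y_0$ and the next zero of $H$ at which $P<0$, and integrate from the preceding zero of $P$. Since $H^2$ decreases on that segment, $K^2>0$ and $P^2\le K^2(1-H^2)$.

The field descends through every value in $(0,1)$, and $\varepsilon\,dy=|dH|/|P|$ during the descent. The same holds to the left of $y_0$. Hence

$$\int\varepsilon H^2dy\ge\frac2K\int_0^1\frac{H^2\,dH}{\sqrt{1-H^2}}=\frac{\pi}{2K}.$$

If $\xi\ge n^2/2$, then $\xi K=\xi\sqrt{n^2-\xi}/n^2\le2n/(3\sqrt3)$. If $\xi<n^2/2$, then $\xi K=\sqrt\xi/2<n/(2\sqrt2)$, which is smaller. In any normalization, therefore,

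$$\xi\max H^2\le\frac{4n}{3\sqrt3\,\pi}\int\varepsilon H^2dy. \tag{6}$$

Inserting $\varepsilon\le n^4/\varepsilon$ and using Eq. (2) proves Eq. (3).

For Eq. (4) we bound the whole spectrum by one mode of a truncated stack, adapting the Chebyshev–Markov–Stieltjes argument from the moment problem [11]. Let $\varphi(y,\xi)$ be the even solution of Eq. (1) with $\varphi(0,\xi)=1$. For $b>0$, let $\xi_1>\xi_2>\dots$ be the zeros of $\varphi(b,\cdot)$. Put $u=\varphi(y,\xi_1)$ for $|y|<b$ and $u=0$ elsewhere, and let $N=\int u^2dy/\varepsilon$.

By Green's identity, $\hat u(\xi)=\int u\varphi\,dy/\varepsilon$ is proportional to $\varphi(b,\xi)/(\xi-\xi_1)$, and $\hat u(\xi_1)=N$. Since $\varphi(b,\cdot)$ is entire of order $1/2$, Hadamard factorization gives

$$\frac{\hat u(\xi)^2}{N^2}=\prod_{j\ge2}\left(1+\frac{\xi-\xi_1}{\xi_1-\xi_j}\right)^2\ge1+2S(\xi-\xi_1),\qquad S=\sum_{j\ge2}\frac1{\xi_1-\xi_j}. \tag{7}$$

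For $\xi\ge\xi_2$ this is Bernoulli's product inequality, because the fractions share one sign and are at least $-1$. For $\xi<\xi_2$ the lower bound is negative.

The quantity $2S\xi_1$ is continuous in $b$ and negative for small $b$. The even radiation modes fill an interval of positive $\xi$, so the min–max principle gives $\xi_2>0$ for large $b$, and then $2S\xi_1>2$. We can thus choose $b$ with $2S\xi_1=1$, which makes the lower bound in Eq. (7) equal to $\xi/\xi_1$. Parseval's identity, $\int\hat u^2d\mu=N$, now yields

$$\int_0^\infty\xi\,d\mu\le\frac{\xi_1}{N}.$$

Applying Eq. (6) to $u$, with $u(0)=1$, proves Eq. (4).

For Eq. (5) we use Gross's method for heat kernels [12,13]. In the coordinate $w=\int dy/\varepsilon$, the operator is $L=\partial_w\varepsilon^{-2}\partial_w+\varepsilon$. The logarithmic Sobolev inequality (Theorem 8.14 of Ref. [13]) states that, for $\int f^2dw=1$ and any $a>0$,

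$$\int f^2\ln f^2\,dw\le\frac{a^2}{\pi}\int(\partial_wf)^2dw-1-\ln a.$$

Fix $T>0$ and let $U=e^{rTL}U_0$, with $U_0\ge0$ and $0<r<1$. Set $\alpha=1/(1-r)$ and $f=(U/\|U\|_\alpha)^{\alpha/2}$. Differentiating, integrating by parts and using $\varepsilon\le n^2$, we find

$$\frac{d}{dr}\ln\|U\|_\alpha\le\int f^2\ln f^2\,dw-\frac{4Tr(1-r)}{n^4}\int(\partial_wf)^2dw+n^2T.$$

With $a^2=4\pi Tr(1-r)/n^4$, the right side is at most $n^2T-1-\ln a$. We integrate over $r$, using $\int_0^1\ln[r(1-r)]\,dr=-2$. This bounds $e^{TL}$ as a map from integrable to bounded functions, and hence bounds its kernel at the origin:

$$\int e^{T\xi}d\mu\le\frac{n^2e^{n^2T}}{\sqrt{4\pi T}}.$$

Since $\xi\le e^{T\xi-1}/T$, the choice $T=3/(2n^2)$ proves Eq. (5).

We next show that the suspended slot approaches these limits. Define $\kappa=\sqrt{n^2-\xi}=nv$, $\gamma=\sqrt{\xi-1}$ and $\sigma=\sqrt{\xi-\varepsilon_s}$. An even guided mode equals $\cosh\sigma y$ in the slot and $R\cos[\kappa(y-s)-\theta]$ in the upper film, and decays at rate $\gamma$ in air. Matching $H$ and $P$ gives

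$$\tan\theta=\frac{n^2\sigma\tanh\sigma s}{\varepsilon_s\kappa},\quad R=\frac{\cosh\sigma s}{\cos\theta},\quad\tan\psi=\frac{n^2\gamma}{\kappa},\quad\kappa h=\theta+\psi+m\pi, \tag{8}$$

where $m=0$ is the slot mode. Equation (2) becomes

$$F_g=\frac{3\pi}{2}\,n^5\,\frac{v(1-v^2)}{M}, \tag{9}$$

where direct integration of $M=\kappa n^2\int H^2dy/\varepsilon$ gives, for $m=0$,

$$M=\frac{2\kappa n^2}{\varepsilon_s}\int_0^s\cosh^2\!\sigma y\,dy+R^2\left[\theta+\frac{\sin2\theta}{2}+\psi+\frac{\sin2\psi}{2}+\frac{\kappa n^2}{\gamma}\cos^2\psi\right].$$

The slot mode has $\xi>\varepsilon_s$ in all our designs. Using $\tanh\sigma s\le\sigma s$, $\psi+\frac12\sin2\psi\le\pi/2$ and $\cos\psi\le\cot\psi$, we obtain

$$M\le\cosh^2\!\sigma s\left[\frac{2n^3vs}{\varepsilon_s}+(1+\tau^2)\left(\frac\pi2+2\tau+\rho\right)\right],\quad\tau=\frac{n\sigma^2s}{\varepsilon_sv},\quad\rho=\frac{nv^3}{\gamma^3}. \tag{10}$$

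Now let $s\to0$, and choose $h$ from Eq. (8) so that $v=1/\sqrt3$. Then

$$F_g\ge\frac{2}{\sqrt3}\,n^5\left[1+\frac{2n}{\pi(2n^2-3)^{3/2}}\right]^{-1}. \tag{11}$$

The last factor exceeds 0.969 for $n\ge3.05$ and tends to one for large $n$. The constant in Eqs. (3) and (4) therefore cannot be lowered. For GaP, no planar stack of any complexity exceeds the Purcell factor of the thin slot by more than 7%.

To bound $\beta$, we need the contribution $F_r$ of radiation modes, which have $0<\xi<1$. Put $\nu=\sqrt{1-\xi}$. In air, $\varphi$ is a standing wave with squared amplitude $A^2=H^2+P^2/\nu^2$, and $d\mu=d\xi/(2\pi\nu A^2)$. Its squared amplitude in the films is

$$R^2=\cos^2|\sigma|s+\left(\frac{n^2|\sigma|}{\varepsilon_s\kappa}\right)^2\sin^2|\sigma|s.$$

This is at least one whenever $\xi(1/\varepsilon_s+1/n^2)\le1$, which for our materials includes all $\xi\le1.7$. At the outer face, $H^2+(n^2P/\kappa)^2=R^2$. Hence $A^2\ge\min(1,\eta^2/\nu^2)$ with $\eta=\sqrt{n^2-1}/n^2$, and

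$$F_r=\frac32\int_0^1\frac{1-\nu^2}{A^2}\,d\nu\le\frac32\int_0^1(1-\nu^2)\frac{\nu^2}{\eta^2}\,d\nu+\frac32\int_0^\eta\left(1-\frac{\nu^2}{\eta^2}\right)d\nu=\frac1{5\eta^2}+\eta. \tag{12}$$

This bound is independent of both thicknesses. It gives $F_r/n^5\le0.00908$ for $n\ge3.05$ and $F_r/n^5\le0.00783$ for $n\ge3.18$. Table 1 combines it with Eqs. (9) and (10).

**Table 1.** Bounds valid for every wavelength and index in the stated intervals, and every slot thickness up to 1 nm.

| $\lambda$ (nm) | $n$ | $h$ (nm) | $[v_1,v_2]$ | $M\le$ | $F_g/n^5\ge$ | $F_P>$ | $\beta>$ |
|---|---|---|---|---|---|---|---|
| 640–800 | 3.18–3.31 | 95 | [0.48, 0.65] | 1.99 | 0.87 | 44 | 99% |
| 1050–1150 | 3.08–3.12 | 150 | [0.53, 0.61] | 1.78 | 1.00 | 43 | 99% |
| 1500–1600 | 3.05–3.06 | 210 | [0.53, 0.61] | 1.73 | 1.03 | 42 | 99% |
| 640–800 | 3.18–3.31 | 130 | [0.36, 0.50] | 2.05 | 0.72 | 36 | 96% |
| 800–1600 | 3.05–3.19 | 130 | [0.46, 0.87] | 3.27 | 0.30 | 12 | 97% |

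Each row follows from values at the ends of its intervals. Since $0\le\theta\le\tau$, Eq. (8) places the slot mode in $[v_1,v_2]$ provided that

$$nhv_1\le\psi(v_1),\qquad nhv_2\ge\psi(v_2)+\tau(v_2).$$

Both $\psi$ and $\tau$ increase with $n$ and decrease with $v$, while $\rho$ does the opposite. The function $v(1-v^2)$ is concave, and $\cosh^2\sigma s<1.0003$ throughout.

In the first row, for example, $2.372\le nh\le3.088$ and $s\le0.004909$. The two conditions hold because $1.483<1.512$ and $1.541>1.486+0.051$. Within the window, $\tau\le0.1021$, $\rho\le0.0821$, $2n^3vs/\varepsilon_s\le0.1103$ and $v(1-v^2)\ge0.3694$. These values give $M\le1.99$ and $F_g\ge0.87n^5$.

The other guided modes must also be counted. Odd modes vanish at the emitter. For even modes, Eq. (8) gives $\theta>-0.01$, so $m\ge1$ requires $\kappa h>3.13$. In every row except the fourth, $\kappa h\le h\sqrt{n^2-1}<3.1$, and thus $\beta=F_g/(F_g+F_r)$.

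In the fourth row $\kappa h<4.03$, so only $m=1$ can appear in addition. It has $\psi<0.90$, and hence $\gamma\le\eta\tan\psi<0.38$ and $R\ge1$. The air regions alone contribute at least $\cos^2\psi/\gamma$ to its norm. Its contribution to $F$ is therefore at most $\frac{3\pi}{2}(1+\gamma^2)\gamma/\cos^2\psi<5.4$, which Table 1 includes.

The first three rows lower the guaranteed uncoupled fraction from the 20% quoted for the channel slots of Ref. [8] to below 1%, and raise the guaranteed $F_P$ fourfold. They also improve on the 5% of Ref. [6]. The last two rows describe a single geometry that covers all three bands and the gaps between them. A high $\beta$ does not require a 1 nm slot. For a 10 nm slot at 750 nm, with $n=3.21$ and $v=0.7$ ($h\approx93$ nm), the same formulas give $M\le3.41$, $F_P>26$ and $\beta>98\%$.

Symmetry settles the dependence on dipole orientation and lateral position. The in-plane electric field of the slot mode is proportional to $P$, which vanishes at $y=0$, so bright excitons in the central plane do not couple to it. Both $\beta$ and $F_P$ are the same at every point of the monolayer, so no lateral alignment is needed.

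### Cavity QED

Reference [8] estimates a cooperativity $C\approx41$ for a racetrack with quality factor $10^4$. A large cooperativity does not by itself imply a resolved splitting, so we calculate the coupling rate $G$ directly. We consider delocalized excitons. They conserve in-plane momentum and can form polaritons with a guided mode without a resonator, as recently reported for bright TMD excitons [14].

We treat the monolayer as a thin sheet that couples to the continuous field $\varepsilon E_y=-qH$. Neglecting material dispersion for now, the energy of one photon fixes $\int H^2dy$, so

$$G^2=\frac{\omega\Gamma_0}{2}\,\frac{\xi H(0)^2}{\int H^2dy}. \tag{13}$$

Here $\Gamma_0$ measures the oscillator strength: in a free-standing monolayer, an exciton emitting at angle $\vartheta$ to the normal decays at the rate $\Gamma_0\sin^2\vartheta/\cos\vartheta$. To verify the prefactor, consider the even modes of an empty box of height $\ell$. They have $\xi=\sin^2\vartheta$, $H(0)^2/\int H^2dy=2/\ell$ and density $\ell/(2\pi\omega\cos\vartheta)$ per unit angular frequency. The golden rule with Eq. (13) returns exactly this decay rate.

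Since $\varepsilon\le n^2$, Eqs. (2) and (6) give, for any guided mode of any planar stack,

$$\frac{F_g}{3\pi n^2}\le\frac{G^2}{\omega\Gamma_0}\le\frac{2n^3}{3\sqrt3\,\pi}. \tag{14}$$

The first three designs in Table 1 thus reach at least 86% of the planar limit on the Rabi splitting $2G$, throughout their bands.

Lateral patterning can add only a bounded factor. Consider a bound mode of a strip or photonic crystal whose permittivity is even in $y$ and does not increase with $|y|$, with smooth but arbitrarily steep interfaces. This class includes the straight sections of a symmetrically clad racetrack in the thin-slot limit. The last fraction in Eq. (13) becomes $\int_{y=0}|\varepsilon E_y|^2dA/\|\mathbf H\|^2$, with integrals taken over one period. The Maxwell stress identity reads

$$\frac{d}{dy}\int\left(\varepsilon|E_y|^2+|H_y|^2-\varepsilon|\mathbf E_\parallel|^2-|\mathbf H_\parallel|^2\right)dA=-\int|\mathbf E|^2\,\partial_y\varepsilon\,dA.$$

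The right side is nonnegative for $y>0$ and the fields vanish at infinity, so the integral on the left is nonpositive at $y=0$. Modes of the parity that couples to the sheet have $\mathbf E_\parallel=0$ and $H_y=0$ there. Therefore

$$\int_{y=0}|\varepsilon E_y|^2dA\le n^2\int_{y=0}|\mathbf H|^2dA\le n^2\|\mathbf H\|\,\|\partial_y\mathbf H\|\le n^3\|\mathbf H\|^2,$$

where the last step uses $\|\nabla\mathbf H\|=\|\nabla\times\mathbf H\|=\|\varepsilon\mathbf E\|\le n\|\mathbf H\|$. Thus $G^2\le n^3\omega\Gamma_0/2$, and no structure in this class exceeds the splitting of our first three designs by more than a factor of 2.4.

Normal dispersion multiplies the mode energy by a factor between 1 and $n_g/n$, where $n_g$ is the material group index. This ratio is about 1.15 for GaP at 750 nm. The upper bounds remain valid, and $\beta$ and $F_P$ are unaffected. With this correction, the first design at 750 nm gives

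$$2\hbar G\ge4.1\ \text{meV}\times\sqrt{\hbar\Gamma_0/(1\ \mu\text{eV})}.$$

We take an exciton linewidth $\hbar\Gamma_X=2$ meV, as in good encapsulated samples [2], and a photon linewidth $\Gamma_{\rm ph}=\omega/10^4$. The usual strong coupling condition, $4G>\Gamma_X+\Gamma_{\rm ph}$, then holds in this design for $\hbar\Gamma_0\ge0.07\ \mu$eV. By Eq. (14), it fails for $\hbar\Gamma_0\le0.04\ \mu$eV for every guided mode of every planar stack with $n\le3.21$. Scaling a bright radiative width of order 1 meV [1] by $10^{-3}$ suggests $\hbar\Gamma_0\sim1\ \mu$eV. This last value is only an estimate, and screening within the monolayer could lower it.

## Conclusion

The Purcell factor of an out-of-plane dipole in a planar dielectric has a finite limit set by the refractive indices alone. A thin suspended slot nearly attains it, with $\beta>99\%$ across each excitonic band, and also approaches the planar limit on the Rabi splitting without a resonator.

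Our $\beta$ refers to a cylindrical slab wave, whereas Ref. [8] uses a channel mode. Feeding a channel would require a converter, whose loss we have not calculated. The Purcell limits do not cover metals or laterally patterned structures such as bowties [15], which can give larger enhancements at selected points. For asymmetric stacks, the optimal constant for the total rate lies between 1.154 and 1.194, and we have not determined it.

### Data Availability

No experiments or simulations were performed. All results follow from the equations and parameters given in the text.
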